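# An elementary proof of the Cohn–Triantafillou bounds in dimensions 12 and 16

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn and Triantafillou proved that the linear programming bound for sphere packing exceeds 1.686 times the density of the Coxeter–Todd lattice in $\mathbb R^{12}$, and 1.7 times that of the Barnes–Wall lattice in $\mathbb R^{16}$. We prove this, with slightly better constants, from Poisson summation and the Fourier transform of a Gaussian. The numerical part consists of a $2\times2$ linear system and one test function in each dimension, and it can be checked on a pocket calculator.

## 1. Introduction

Write $\hat f(\eta)=\int_{\mathbb R^d}f(\xi)e^{-2\pi i\langle \xi,\eta\rangle}d\xi$. The linear programming bound $\mathrm{LP}_d$ of Cohn and Elkies [CE] is the infimum of
$$\frac{f(0)}{\hat f(0)}\Big(\frac r2\Big)^d .$$
The infimum runs over $r>0$ and continuous, even, real $f$ such that $f,\hat f\in L^1$, $f(0)>0$, $\hat f(0)>0$, $\hat f\ge0$, and $f(\xi)\le0$ for $|\xi|\ge r$. It bounds the center density of every sphere packing in $\mathbb R^d$. The Coxeter–Todd and Barnes–Wall lattices have center densities $1/27$ and $1/16$.

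**Previous results.** Numerical optimization gives $\mathrm{LP}_{12}\le0.062742$ and $\mathrm{LP}_{16}\le0.107059$ [ACHLT]. Cohn and Triantafillou [CT] proved
$$\mathrm{LP}_{12}\ge0.062446,\qquad \mathrm{LP}_{16}\ge0.106284,$$
which gives their main theorem, stated in the abstract. They solve linear programs by computer over spaces of modular forms of level 96, of dimensions 88 and 120. They then certify positivity using a decomposition into Hecke eigenforms and Deligne's bound. The certificates are published as a separate data set.

Jumagulov [J] extended that method to dimension 36 and reproduced the 12-dimensional value. Li [L] gave a different computer-assisted method, which separates $\mathrm{LP}_d$ from the best known packings for $3\le d\le13$, $d\ne8$. I know of no other proof of the theorem of [CT].

**Theorem.** We have
$$\mathrm{LP}_{12}\ge\Big(\frac{2.5195}{4}\Big)^6>0.062449>\frac{1.686}{27},\qquad
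\mathrm{LP}_{16}\ge\Big(\frac{3.023}{4}\Big)^8>0.106420>\frac{1.7}{16}.$$
In particular, the linear programming bound cannot prove that either lattice is an optimal packing.

**What is new.** The contribution is the proof. It uses no modular forms, no Deligne bound, no linear programming solver and no external data. Its main ingredient is an explicit summation formula whose squared radii lie in two arithmetic progressions (Lemma 3).

The constants in the theorem are within 1% of the upper bounds, and some arithmetic remains. All of it is displayed below. It involves only elementary functions, four zeta values and one power series.

**Credit for ideas.** The reduction to $-1$ eigenfunctions and the use of isodual lattices come from [CE, §7]; see also [CG]. Positive summation formulas as obstructions appear in [CG] and [CT]. Lemma 3 is inspired by the functional equations behind Fourier interpolation [RV, CKMRV] and by Poincaré series, which Stoller [S] used for interpolation. Our progressions lie near $d/8+1+2\mathbb Z$, which occurs in [HMR]. No result of these papers is used in the proof.

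## 2. Reduction to a summation formula

Fix the following parameters.

| $d$ | $k=d/2$ | $\ell$ | $t_0=4/\sqrt\ell$ | $s$ |
|---|---|---|---|---|
| 12 | 6 | 3 | 2.309401… | 2.5195 |
| 16 | 8 | 2 | 2.828427… | 3.023 |

Put
$$a=t_0-2,\qquad b=s-2,\qquad \Lambda=\{a+2n,\ b+2n:\ n=0,1,2,\dots\}.$$
The first elements of $\Lambda$ are $a<b<t_0<s<a+4$.

For a radial function $g$, we write $g(t)$ for its value where $|\xi|^2=t$. Then
$$\int_{\mathbb R^d}g=\frac12\int_0^\infty V(t)g(t)\,dt,\qquad V(t)=\frac{2\pi^kt^{k-1}}{(k-1)!}.$$
Let $\mathcal E$ be the space of real radial Schwartz functions on $\mathbb R^d$ with $\hat g=-g$.

**Proposition 1.** There are a constant $C>0$ and bounded real weights $w(t)$, with $w(t_0)<0$ and $w(t)>0$ for $t\ge s$, such that
$$Cg(0)+\sum_{t\in\Lambda,\ t\ge t_0}w(t)V(t)g(t)=0\qquad\text{for all }g\in\mathcal E.\tag{1}$$

*Proof of the Theorem from Proposition 1.* Suppose that some admissible pair $(f,r)$ gives a bound less than $(s/4)^k$. Averaging over rotations makes $f$ radial.

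We may also take $f$ to be Schwartz. Let $\psi_\epsilon\ge0$ be a smooth radial approximate identity, supported in $|\xi|\le\epsilon$, with $\hat\psi_\epsilon\ge0$; the convolution square of a bump function will do. Then $(f*\psi_\epsilon)\hat\psi_\epsilon$ is Schwartz and is nonpositive for $|\xi|\ge r+\epsilon$. Its transform is $(\hat f\hat\psi_\epsilon)*\psi_\epsilon\ge0$, and its bound tends to that of $f$ as $\epsilon\to0$.

Rescale so that $r^2=s$. Then $f(0)<\hat f(0)$, so $g=\hat f-f\in\mathcal E$ satisfies
$$g(0)>0,\qquad g(t)\ge0\quad(t\ge s).$$

Let $L$ be the Coxeter–Todd lattice if $d=12$ and the Barnes–Wall lattice if $d=16$. It is even, has minimal squared length 4, and is isometric to $\sqrt\ell\,L^*$ [CS, Ch. 4, §§9–10; Q]. Hence $\ell^{-1/4}L$ is isometric to its dual, and by Poisson summation $g$ sums to zero over it. Each nonzero vector of this lattice has squared length either $t_0$ or at least $6/\sqrt\ell>s$. Therefore $g(t_0)<0$.

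Now every term of (1) is nonnegative and the first is positive, a contradiction. ∎

It remains to prove Proposition 1. Section 3 constructs summation formulas on $\Lambda$. Section 4 combines three of them to remove the nodes $a$ and $b$, and shows that the weights from $s$ onward are positive. Section 5 determines the sign at $t_0$.

## 3. Summation over two progressions

Let
$$J(y)=\sum_{n\ge0}\frac{(-\pi^2y)^n}{n!\,k(k+1)\cdots(k+n-1)},\qquad M(y)=\sqrt{J(y)^2+yJ'(y)^2/\pi^2}.$$
The mean of $e^{2\pi i\langle\xi,\zeta\rangle}$ over the sphere $|\zeta|^2=u$ is $J(u|\xi|^2)$.

**Lemma 2.** If $y\ge y_0\ge0$, then $|J(y)|\le M(y)\le M(y_0)\le1$.

*Proof.* The series satisfies $yJ''+kJ'+\pi^2J=0$. Hence $(M^2)'=(1-2k)J'^2/\pi^2\le0$, and $M(0)=1$. ∎

Put $\theta=\pi(b-a)/2$. In both dimensions $0<\theta<1/3$. For $u\ge0$, define real numbers $A,B,A',B',K$ by
$$A=\sin\pi\Big(\frac k4-\frac u2-b\Big),\qquad B=-\sin\pi\Big(\frac k4-\frac u2-a\Big),$$
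$$A'e^{-\pi ia/2}+B'e^{-\pi ib/2}=i^ke^{\pi iu/2}\big(Ae^{2\pi ia}+Be^{2\pi ib}\big),$$
$$K=\max\Big\{\tfrac13|Ae^{6i\theta}+B|,\ \tfrac16|A'e^{3i\theta}+B'|\Big\}.$$

**Lemma 3.** For each $u\ge0$ there is a bounded function $w_u:\Lambda\to\mathbb R$ such that
$$(A+B)g(u)+\sum_{t\in\Lambda}w_u(t)V(t)g(t)=0\qquad\text{for all }g\in\mathcal E.\tag{2}$$
For $t=a+2n$ it satisfies
$$\Big|w_u(t)-AJ(ut)-\frac{(-1)^n}{2^k}A'J\Big(\frac{ut}4\Big)\Big|\le\frac K{2\sin\theta}\sum_{q\ge3}\frac{\varphi(q)}{q^{k-2}}\,M\Big(\frac{ut}{q^2}\Big),\tag{3}$$
where $\varphi$ is Euler's function. For $t=b+2n$, the same holds with $B,B'$ in place of $A,A'$.

*Proof.* We evaluate a sum $\sum_{x\in\mathbb Q}c(x)\Phi(x)$ in two ways: by pairing $x$ with $-1/x$, and by grouping $x$ modulo 1. Rationals are written $x=p/q$ in lowest terms with $q\ge1$.

**Step 1: the terms $\Phi(x)$.** For $g\in\mathcal E$, set
$$\Phi(x)=q^{-k}\int_{\mathbb R^d}g(|\xi|^2)\,J(u|\xi|^2/q^2)\,e^{\pi ix|\xi|^2}d\xi .$$
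Then $\Phi(0)=\hat g(u)=-g(u)$.

For $x\ne0$, the distributional Fourier transform of $e^{\pi ix|\xi|^2+2\pi i\langle\xi,\zeta\rangle}$ is $(i/x)^ke^{-\pi i|\eta-\zeta|^2/x}$. Its mean over $|\zeta|^2=u/q^2$ is
$$(i/x)^ke^{-\pi iu/(pq)}\,J(u|\eta|^2/p^2)\,e^{-\pi i|\eta|^2/x}.$$
Since $\hat g=-g$ and $k$ is even, it follows that
$$\Phi(x)=-i^ke^{-\pi iu/(pq)}\,\Phi(-1/x).\tag{4}$$
Together with $|J|\le1$, this gives
$$|\Phi(p/q)|\le\|g\|_1\max(|p|,q)^{-k}.\tag{5}$$

**Step 2: the coefficients $c(x)$.** We construct $c:\mathbb Q\to\mathbb C$, independent of $g$, with two properties.

- (i) $c(-1/x)=i^ke^{-\pi iu/(pq)}c(x)$ for $x\ne0$.
- (ii) For each rational $x\in[0,1)$ there are $\alpha_x,\beta_x$ such that $c(z)=\alpha_xe^{-\pi iaz}+\beta_xe^{-\pi ibz}$ for all $z\in x+\mathbb Z$.

Note that (i) for $x$ is equivalent to (i) for $-1/x$.

On the integers, take $(\alpha_0,\beta_0)=(A,B)$. Then (i) for $x=\pm1$ says that $e^{\pi i(k/4-u/2)}c(1)$ is real, which holds by the choice of $A$ and $B$.

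Now let $x\in(0,1)$ have denominator $q\ge2$, and suppose $c$ is defined for all smaller denominators. Both $-1/x$ and $-1/(x-1)$ have smaller denominators, so (i) prescribes $c(x)$ and $c(x-1)$. These two values give a linear system for $\alpha_x,\beta_x$. Its entries have modulus 1 and its determinant has modulus $2\sin\theta$. So it has a unique solution, and
$$|\alpha_x|,\ |\beta_x|\le\frac{|c(x)|+|c(x-1)|}{2\sin\theta}.\tag{6}$$
Define $c$ on $x+\mathbb Z$ by (ii). Every pair $\{x,-1/x\}$ other than $\{1,-1\}$ has exactly one member in $(-1,1)$, so (i) holds everywhere.

For $x=1/2$, the system consists of the equation defining $A',B'$ and its complex conjugate. Thus $(\alpha_{1/2},\beta_{1/2})=(A',B')$.

**Step 3: growth of $c$.** We claim that
$$|c(p/q)|\le K|p|q\qquad\text{whenever }\max(|p|,q)\ge3.\tag{7}$$

For $q=1,2$, the coefficients $\alpha,\beta$ are real, so
$$|c(z)|^2=(\alpha+\beta)^2\cos^2\theta z+(\alpha-\beta)^2\sin^2\theta z .$$
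If $0<v_0\le1$, then both $|\cos v|/v$ and $|\sin v|/v$ attain their maximum over $v\ge v_0$ at $v_0$. Since $3\theta<1$, the ratio $|c(p/q)|/(|p|q)$ for $|p|\ge3$ is therefore largest at $p=3$. This gives (7), by the definition of $K$.

For $q\ge3$ we use induction. Let $x\in(0,1)$ have denominator $q$. By (i) and the inductive hypothesis,
$$|c(x)|\le Kq^2x,\qquad |c(x-1)|\le Kq^2(1-x).$$
By (ii), the numbers $y_m=e^{\pi im(a+b)/2}c(x+m)$ satisfy
$$y_m\sin\theta=y_0\sin(m+1)\theta-y_{-1}\sin m\theta\qquad(m\in\mathbb Z).$$
As $|\sin m\theta|\le|m|\sin\theta$, we obtain
$$|c(x+m)|\le Kq^2\big(|m+1|\,x+|m|(1-x)\big)=Kq^2|x+m|.$$
This proves (7). By (6), we also have
$$|\alpha_x|,\ |\beta_x|\le\frac{Kq^2}{2\sin\theta}\qquad(q\ge3).\tag{8}$$

**Step 4: summation.** By (5) and (7), the sum $\sum_{x\in\mathbb Q}c(x)\Phi(x)$ converges absolutely, because $k>4$. By (4) and (i), the terms at $x$ and $-1/x$ cancel. So the sum equals $c(0)\Phi(0)=-(A+B)g(u)$.

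On the other hand, fix $x=p/q\in[0,1)$. Let $F(t)=q^{-k}V(t)g(t)J(ut/q^2)$ for $t\ge0$, and $F(t)=0$ for $t<0$. Then $\Phi(x+m)=\frac12\int F(t)e^{\pi i(x+m)t}dt$, and one-dimensional Poisson summation gives
$$\sum_{m\in\mathbb Z}e^{-\pi ia(x+m)}\Phi(x+m)=\sum_{n\ge0}e^{2\pi inx}F(a+2n).$$
This is valid because $F$ is continuous and rapidly decreasing and the left side converges absolutely. The same identity holds for $b$.

Multiply these two identities by $\alpha_x$ and $\beta_x$, sum over $x$, and take real parts. This gives (2) with
$$w_u(t)=\operatorname{Re}\sum_{x=p/q\in[0,1)}q^{-k}\alpha_x\,e^{2\pi inx}J(ut/q^2)\qquad(t=a+2n),$$
and likewise with $\beta_x$ for $t=b+2n$. By (8), these series converge absolutely and uniformly in $t$, which justifies the rearrangement. The terms $x=0$ and $x=1/2$ are the two main terms in (3). The rest are bounded by (8) and Lemma 2. ∎

## 4. Removing two nodes, and positivity

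We apply Lemma 3 with
$$u_0=0,\qquad u_1=a,\qquad u_2=\begin{cases}b,&d=12,\\ 3-a-b,&d=16.\end{cases}$$
A subscript $j$ marks the constants belonging to $u_j$.

When $u_j\in\{a,b\}$, we absorb the first term of (2) into the sum, by adding $(A_j+B_j)/V(u_j)$ to the weight at $u_j$. When $d=16$ and $j=2$, that term is zero, because $A_2=-B_2=\cos\theta$. Call the resulting weights $W_j$, with $W_0=w_0$, and put $C=A_0+B_0$. Then for all $g\in\mathcal E$,
$$Cg(0)+\sum_\Lambda W_0Vg=0,\qquad\sum_\Lambda W_1Vg=0,\qquad\sum_\Lambda W_2Vg=0.\tag{9}$$

Table 1 lists the constants. Its last two columns give the two main terms of (3), plus the absorbed term where there is one. The column $K$ is rounded up, and the others are rounded to nearest.

**Table 1.**

| $d$ | $j$ | $A$ | $B$ | $A'$ | $B'$ | $K$ | at $a$ | at $b$ |
|---|---|---|---|---|---|---|---|---|
| 12 | 0 | 0.0612 | 0.5636 | 1.333 | −0.871 | 0.188 | 0.082 | 0.550 |
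| 12 | 1 | 0.5204 | 0.1125 | 0.511 | 0.050 | 0.163 | 14.382 | 0.087 |
| 12 | 2 | 0.7690 | −0.2155 | 0.345 | 0.411 | 0.293 | 0.592 | 0.782 |
| 16 | 0 | 0.0722 | 0.5133 | 1.799 | −1.746 | 0.262 | 0.079 | 0.506 |
| 16 | 1 | 0.9806 | −0.6906 | 2.946 | −2.373 | 0.447 | 0.699 | −0.233 |
| 16 | 2 | 0.9537 | −0.9537 | 3.567 | −3.187 | 0.505 | 0.279 | −0.202 |

In particular $C>0$. The right side of (3) is at most
$$R_j(t)=\frac{K_j}{2\sin\theta}\Big(\frac{2}{3^{k-2}}M(u_jt/9)+\sigma\Big),$$
where
$$\sigma=\sum_{q\ge4}\frac{\varphi(q)}{q^{k-2}}=\frac{\zeta(k-3)}{\zeta(k-2)}-1-\frac1{2^{k-2}}-\frac2{3^{k-2}} .$$
For $d=12$ we have $1/(2\sin\theta)<1.543$ and $\sigma<0.0235$. For $d=16$ we have $1/(2\sin\theta)<1.662$ and $\sigma<0.0009$.

Since $M\le1$, the last two columns of Table 1 give $W_j(a)$ and $W_j(b)$ to within $0.023$ for $d=12$, and to within $0.004$ for $d=16$. These errors include the rounding.

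### The linear system

We choose $\lambda_1,\lambda_2$ so that
$$w=W_0+\lambda_1W_1+\lambda_2W_2$$
vanishes at $a$ and $b$. Let $D=W_1(a)W_2(b)-W_2(a)W_1(b)$.

For $d=12$ we have $|D|\ge14.359\cdot0.759-0.615\cdot0.110>10.83$. So a solution exists, and Cramer's rule gives
$$|\lambda_1|\le\frac{0.105\cdot0.805+0.573\cdot0.615}{10.83}<0.041,\qquad
|\lambda_2|\le\frac{14.405\cdot0.573+0.110\cdot0.105}{10.83}<0.77 .$$

For $d=16$ we have $|D|\ge0.695\cdot0.198-0.283\cdot0.237>0.0705$, and
$$|\lambda_1|\le\frac{0.083\cdot0.206+0.510\cdot0.283}{0.0705}<2.3,\qquad
|\lambda_2|\le\frac{0.703\cdot0.510+0.237\cdot0.083}{0.0705}<5.4 .$$

By (9), these weights $w$ satisfy the identity (1). It remains to determine their signs.

### The weights at $t\ge s$

Let $\bar w(t)=A_0$ for $t=a+2n$, and $\bar w(t)=B_0$ for $t=b+2n$. For $t\ge s$, estimate (3) gives
$$|w(t)-\bar w(t)|\le\varepsilon_0+|\lambda_1|\,\varepsilon_1(t)+|\lambda_2|\,\varepsilon_2(t).\tag{10}$$
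Here
$$\varepsilon_0=2^{-k}\max(|A_0'|,|B_0'|)+R_0$$
does not depend on $t$. It is less than $0.035$ for $d=12$ and less than $0.009$ for $d=16$. For $j=1,2$,
$$\varepsilon_j(t)=\max(|A_j|,|B_j|)\,M(u_jt)+2^{-k}\max(|A_j'|,|B_j'|)\,M(u_jt/4)+R_j(t).$$

These functions decrease in $t$ by Lemma 2. One evaluation at $T=a+4$ therefore covers every node beyond $s$. All arguments of $M$ needed below are less than 6, and twenty terms of the alternating series for $J$ and $J'$ are ample.

**Table 2** (upper bounds).

| $d$ | $j$ | $M(u_jT)$ | $M(u_jT/4)$ | $M(u_jT/9)$ | $\varepsilon_j(T)$ |
|---|---|---|---|---|---|
| 12 | 1 | 0.091 | 0.60 | 0.80 | 0.064 |
| 12 | 2 | 0.010 | 0.41 | 0.69 | 0.029 |
| 16 | 1 | 0.0032 | 0.30 | 0.60 | 0.009 |
| 16 | 2 | 0.0009 | 0.18 | 0.48 | 0.0055 |

We have
$$0.035+0.041\cdot0.064+0.77\cdot0.029<0.06,\qquad 0.009+2.3\cdot0.009+5.4\cdot0.0055<0.06.$$
So in both dimensions
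$$|w(t)-\bar w(t)|<0.06\qquad(t\in\Lambda,\ t>s).\tag{11}$$

At $t=s$ a crude estimate suffices. For $d=12$ we use $M(u_2s)<0.1$, and for $d=16$ we use $M(u_2s)\le M(u_1s)<0.03$. Bounding every other value of $M$ by 1 makes the right side of (10) less than $0.14$ and $0.36$, respectively. Hence
$$|w(s)-B_0|<0.4.\tag{12}$$

Since $A_0>0.06$ and $B_0>0.5$, it follows that $w(t)>0$ at every node $t\ge s$.

## 5. The weight at $t_0$ is negative

We apply (1) to a function that nearly vanishes at all nodes beyond $t_0$.

For $\operatorname{Re}z>0$, the Fourier transform of $e^{-\pi zt}$ is $z^{-k}e^{-\pi t/z}$. Hence $e^{-\pi zt}-z^{-k}e^{-\pi t/z}$ is a $-1$ eigenfunction. Taking $z=e^{-i\omega}$ and multiplying by $z^{k/2}/(2i)$ shows that
$$h_\omega(t)=e^{-\pi t\cos\omega}\sin(\pi t\sin\omega-k\omega/2)$$
belongs to $\mathcal E$ for $0<\omega<\pi/2$. Define $h\in\mathcal E$ by
$$h(t)=e^{-\pi\kappa t}-\kappa^{-k}e^{-\pi t/\kappa}-\gamma_1h_{\pi/6}(t)-\gamma_2h_{\pi/4}(t)-\gamma_3h_{\pi/3}(t),$$
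with the following exact parameters. The $\gamma_i$ were chosen to make $h$ nearly vanish at $b+2$, $a+4$ and $b+4$.

| $d$ | $\kappa$ | $\gamma_1$ | $\gamma_2$ | $\gamma_3$ |
|---|---|---|---|---|
| 12 | 5/8 | 13.36 | 3.59 | 0.124 |
| 16 | 8/13 | 55.9 | 6.63 | 0.113 |

Then $h(0)=0.1212\ldots$ for $d=12$, and $h(0)=0.6916\ldots$ for $d=16$. Table 3 gives $H(t)=t^{k-1}h(t)$ to within one unit in the last place.

**Table 3.**

| $n$ | $H(a+2n)$, $d=12$ | $H(b+2n)$, $d=12$ | $H(a+2n)$, $d=16$ | $H(b+2n)$, $d=16$ |
|---|---|---|---|---|
| 1 | −1.25545 | 0.00003 | −19.4837 | 0.0008 |
| 2 | 0.00006 | 0.00021 | 0.0059 | −0.0024 |
| 3 | −0.00050 | −0.00714 | −0.0114 | −0.0357 |
| 4 | −0.00224 | −0.00475 | −0.1466 | −0.1927 |
| 5 | 0.00044 | −0.00025 | −0.0009 | −0.0327 |
| 6 | 0.00013 | 0.00006 | 0.0083 | 0.0023 |

The remaining nodes exceed 14. There, bounding the sines by 1 gives $|h(t)|\le0.13\,e^{-\pi t/2}$. Moreover, $t^{k-1}e^{-\pi t/2}$ drops by a factor of at least 9 when $t\ge14$ increases by 2. Therefore
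$$\sum_{t\in\Lambda,\ t>14}|H(t)|\le0.13\cdot\frac98\sum_{t\in\{a+14,\ b+14\}}t^{k-1}e^{-\pi t/2}<\begin{cases}0.00003,&d=12,\\0.0033,&d=16.\end{cases}$$

Apply (1) to $h$ and divide by $V(1)$. The result is
$$-w(t_0)H(t_0)=S+E,$$
where
$$S=\frac{C\,h(0)}{V(1)}+A_0\sum_{n=2}^6H(a+2n)+B_0\sum_{n=1}^6H(b+2n).$$
By (11), (12) and $A_0<B_0<0.57$, the error satisfies
$$|E|\le0.4\,|H(s)|+0.06\sum_{t\in\Lambda,\ s<t<14}|H(t)|+0.63\sum_{t\in\Lambda,\ t>14}|H(t)|.$$

We insert the tabulated values, allowing for their rounding. For $d=12$,
$$S<0.00474-0.00012-0.00663<-0.002,$$
$$|E|<0.4\cdot0.00004+0.06\cdot0.0159+0.63\cdot0.00003<0.001 .$$
For $d=16$,
$$S<0.1076-0.0104-0.1333<-0.036,$$
$$|E|<0.4\cdot0.0009+0.06\cdot0.44+0.63\cdot0.0033<0.029 .$$

In both cases $S+E<0$, so $w(t_0)H(t_0)>0$. Table 3 shows that $H(t_0)=H(a+2)<0$, and hence $w(t_0)<0$. This completes the proof of Proposition 1, and with it the Theorem. ∎
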